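\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Add}{Add}

\title{Preserving the Ultrapower Axiom by Forcing\\ without Canonical Inner Models}
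\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan proved that suitably spaced discrete products preserve the Ultrapower Axiom (UA) over the minimal inner model with a strong cardinal. We show that, together with a Cohen real and one auxiliary factor, they preserve UA and all strong cardinals over \emph{every} model of $\UA+\GCH$. Hence, in any such model, the least strong cardinal $\kappa$ can be made to satisfy $V_\kappa\not\subseteq\HOD_X$ for all $X\in V_\kappa$, with UA and the large cardinals above $\kappa$ intact. This is optimal: UA implies that no other strong cardinal, and no Woodin cardinal, has this property.
\end{abstract}

\section{Introduction}

Goldberg's Ultrapower Axiom (UA) says that any two wellfounded ultrapowers of the universe have a common internal ultrapower, with commuting embeddings. It has strong consequences for ordinal definability. For instance, if UA holds and there is a supercompact cardinal, then $V$ is a generic extension of $\HOD$ \cite{Gol}. Goldberg asked whether UA allows a large cardinal $\kappa$ such that $V\neq\HOD_X$ for all $X\in V_\kappa$.

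A positive answer calls for a forcing which acts cofinally below $\kappa$ and preserves UA. The first such forcing is due to Ben-Neria and Kaplan \cite{BNK}, but it codes its generic into $\HOD$. Kaplan \cite{Kap} then answered the question for measurable and strong cardinals using \emph{discrete products}. These are full-support products $\dd=\prod_{\alpha\in I}\qo_\alpha$, where $I$ is a set of inaccessibles containing none of its limit points, $\qo_\alpha$ is $\alpha$-closed, and $\rank(\qo_\alpha)$ is below the next member of $I$. He proved that over Mitchell's minimal model $L[\vec E]$ for a strong cardinal, a discrete product which is suitably spaced relative to $\vec E$ preserves UA and the strong cardinal.

Both results rest on a complete description of the ultrafilters of the ground model. In this paper the ground model is an arbitrary model of $\UA+\GCH$, and it may contain any large cardinals compatible with that theory. We call $\dd$ \emph{suitably spaced} if, for every $\alpha\in I$, no measurable cardinal lies in $[\alpha,\rank(\qo_\alpha)]$ and no cardinal below $\alpha$ is ${<}\alpha$-strong. In $L[\vec E]$ this follows from Kaplan's spacing condition.

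\begin{theorem}\label{Thm:Main}
Assume $\UA+\GCH$, and suppose that $V$ is an extension of some ground model by a Cohen real. For every suitably spaced discrete product $\dd$ there is a forcing $\co$, given by Definition \ref{Def:Forcing}, such that $\dd\times\co$ preserves $\UA$ and every strong cardinal.
\end{theorem}

Adding a Cohen real preserves $\UA$, $\GCH$ and large cardinals \cite{LS}, so that hypothesis can always be arranged. We obtain:

\begin{corollary}\label{Cor:Main}
Assume $\UA+\GCH$, and let $\kappa$ be the least strong cardinal. There is a cofinality-preserving forcing of size $\kappa^+$ after which $\UA$ holds, $\kappa$ is strong, and $V_\kappa\not\subseteq\HOD_X$ for every $X\in V_\kappa$.
\end{corollary}

Because of its size, this forcing preserves the strong, Woodin and supercompact cardinals above $\kappa$. The restriction to the least strong cardinal cannot be removed:

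\begin{theorem}\label{Thm:Optimal}
Assume $\UA$.
\begin{enumerate}
\item If $\delta$ is a Woodin cardinal, or a strong cardinal other than the least, then $V_\delta\subseteq\HOD_X$ for some $X\in V_\delta$.
\item Suppose that $\kappa$ is strong, $\GCH$ holds above some cardinal, and $V=\HOD_X$ for some set $X$. Then $V=\HOD_A$ for some $A\subseteq\kappa$.
\end{enumerate}
\end{theorem}

By \cite[Chapter 6]{Gol}, the last two hypotheses in (2) hold if there is a supercompact cardinal. In that case $V=\HOD_A$ for a subset $A$ of the least strong cardinal. Corollary \ref{Cor:Main} shows that no parameter of smaller rank suffices in general, provided that $\UA+\GCH$ is consistent with a supercompact cardinal.

Let us explain the role of $\co$. In $L[\vec E]$ every ultrapower embedding lifts canonically through $\dd$, so comparisons lift as well. We have no such information about an arbitrary ground model. Instead, we allow ultrafilters to be destroyed, and prove that the surviving ones are closed under minimal comparisons. The factor $\co$ makes lifts unique. It also ensures that a surviving embedding has a condensation property (Lemma \ref{Lem:Trace}), which prevents the two sides of a minimal comparison from overlapping. Because of this extra factor, Theorem \ref{Thm:Main} does not formally contain Kaplan's theorem. We do not know whether $\co$ or $\GCH$ can be omitted.

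Our fusion and lifting arguments follow \cite{Kap}, and go back to Friedman and Magidor \cite{FM}. The use of a Cohen real to bring in Hamkins' theorem is taken from \cite{KapNM}. The coherence requirement in $\co$ is in the spirit of forcings for local club condensation \cite{FH}.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{Sec:UA} collects background on UA and a factorization lemma.
\item Section \ref{Sec:Forcing} defines the forcing and proves its basic properties.
\item Section \ref{Sec:Preserve} shows that it preserves UA.
\item Section \ref{Sec:Strong} proves Theorem \ref{Thm:Main} and Corollary \ref{Cor:Main}.
\item Section \ref{Sec:Beyond} proves Theorem \ref{Thm:Optimal}.
\end{itemize}

We write $p\geq q$ when $p$ extends $q$. A poset is $\alpha$-closed if its increasing sequences of length less than $\alpha$ have upper bounds. All ultrafilters are $\sigma$-complete. An ultrapower embedding of $M$ is \emph{internal} if it is given by an ultrafilter in $M$; ultrapower embeddings of $V$ are always understood to be internal. For a set of pairs $B$ we put $B_\xi=\{\zeta:(\xi,\zeta)\in B\}$. Standard facts about large cardinals can be found in \cite{Kan}.

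\section{UA and gaps}\label{Sec:UA}

A \emph{comparison} of ultrapower embeddings $j_e\colon V\to M_e$ ($e=0,1$) is a pair of internal ultrapower embeddings $k_e\colon M_e\to N$ with $k_0\circ j_0=k_1\circ j_1$. UA asserts that comparisons exist. A \emph{factor} of an ultrapower embedding $i\colon V\to N$ is an ultrapower embedding $u\colon V\to P$ such that $i=k\circ u$ for an internal ultrapower embedding $k$ of $P$. An infinite cardinal is \emph{Fr\'echet} if it carries a uniform ultrafilter. For ultrafilters $U,W$ on an ordinal, $U$ precedes $W$ in the \emph{Ketonen order} if $U=\{Y:\{\xi:Y\in U_\xi\}\in W\}$ for some ultrafilters $U_\xi$ such that $\xi\in U_\xi$ for $W$-almost all $\xi$.

We use the following results from \cite[Chapters 3, 5, 7 and 8]{Gol}. See also \cite{GolRF} for (2) and \cite{GolFr} for (4).

\begin{theorem}[Goldberg]\label{Thm:Facts}
Assume $\UA$.
\begin{enumerate}
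\item The Ketonen order wellorders the ultrafilters on each ordinal. In particular, these ultrafilters are ordinal definable.
\item Any two ultrapower embeddings $j_e\colon V\to M_e$ have a comparison $k_e\colon M_e\to N$, their \emph{pushout}, such that every wellfounded ultrapower embedding of $N$ which is amenable to both $M_0$ and $M_1$ is internal to $N$.
\item An ultrapower embedding has only finitely many factors.
\item Suppose that $\gamma=\gamma'$ is a Fr\'echet successor cardinal, or that $\gamma<\gamma'$ are consecutive Fr\'echet cardinals. Then $\gamma'$ carries a uniform ultrafilter whose ultrapower is closed under $\gamma$-sequences.
\end{enumerate}
\end{theorem}

In (4), if the critical point is at most $\gamma$, then it is $\gamma$-supercompact.

\begin{definition}
A \emph{gap} is an uncountable strong limit cardinal $\theta$ of cofinality $\omega$ such that the Fr\'echet cardinals below $\theta$ are bounded in $\theta$.
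\end{definition}

The first lemma is a form of Silver's analysis of indecomposable ultrafilters \cite{Sil}.

\begin{lemma}\label{Lem:Silver}
Let $\theta$ be a gap, and let $\delta<\theta$ be an infinite cardinal with no Fr\'echet cardinal in $(\delta,\theta)$. For every ultrapower embedding $j\colon V\to M$ there are an ultrafilter $D$ on $\delta$ and an elementary $k\colon M_D\to M$ such that $j=k\circ j_D$, $j(\theta)=j_D(\theta)=\theta$, and $k$ is the identity on $H(\theta)^{M_D}=H(\theta)^M$.
\end{lemma}

\begin{proof}
Let $j=j_U$. A function taking fewer than $\theta$ values takes at most $\delta$ values on a set in $U$, since otherwise it would project $U$ to a uniform ultrafilter on a cardinal in $(\delta,\theta)$.

Let $Y\subseteq j(\delta)$ have size less than $\theta$. Choose functions into $\delta$ representing its members, and apply the observation to their product, which takes at most $\delta^{|Y|}<\theta$ values. This yields $a<j(\delta)$ with $Y\subseteq\{j(g)(a):g\colon\delta\to\delta\}$. It follows that $|j(\delta)|\leq2^\delta$, so we may take $Y=j(\delta)$. Let $D$ be derived from $j$ and the resulting $a$, and let $k$ be the factor map. Then $j(\delta)\subseteq\ran(k)$.

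By the observation again, for $\eta<\theta$ each member of $j(H(\eta))$ has the form $j(g)(\xi)$ with $\xi<j(\delta)$. Since $\cf(\theta)=\omega$, the transitive set $j(H(\theta))$ is contained in $\ran(k)$. So it equals $j_D(H(\theta))$, and $k$ fixes it pointwise. Finally, $j_D(\theta)=\theta$ because $\theta$ is a strong limit of cofinality $\omega$ above $\delta$.
\end{proof}

The next lemma localizes the known fact that definable embeddings with the same target agree on the ordinals (see \cite{Gol}).

\begin{lemma}\label{Lem:Agree}
Let $i_e\colon M_e\to N$ $(e=0,1)$ be internal ultrapower embeddings. If $\theta$ is a gap in both $M_0$ and $M_1$, and $H(\theta)^{M_0}=H(\theta)^{M_1}$, then $i_0\uhr\theta=i_1\uhr\theta$.
\end{lemma}

\begin{proof}
Let $H$ be the common $H(\theta)$. By Lemma \ref{Lem:Silver}, each $i_e\uhr H$ is the ultrapower of $H$ by an ultrafilter in $H$, and both have target $H(\theta)^N$. Suppose that they differ at an ordinal. Let $\xi$ be least such that, in $H$, some two ultrafilters have the same ultrapower but their embeddings differ at $\xi$. Then $\xi$ is definable in $H$ without parameters. Hence any two elementary embeddings of $H$ into the same structure agree at $\xi$, a contradiction.
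\end{proof}

Factorizations of the following kind appear in \cite{Gol}; we include a proof.

\begin{lemma}\label{Lem:Factor}
Assume $\UA+\GCH$. Let $\delta$ be an infinite cardinal such that no cardinal $\leq\delta$ is $\delta^+$-supercompact. Then Lemma \ref{Lem:Silver} applies with $\theta=\delta^{+\omega}$, and $k$ is an internal ultrapower embedding of $M_D$.
\end{lemma}

\begin{proof}
By Theorem \ref{Thm:Facts}(4), no cardinal in $(\delta,\theta)$ is Fr\'echet. Let $(i_0,i_1)$ be a comparison of $(j_D,j)$, and let $a=[\mathrm{id}]_D<\theta$. Lemma \ref{Lem:Agree} gives $i_0(a)=i_1(a)=i_1(k(a))$. Since $a$ generates $M_D$ over $j_D[V]$, we get $i_0=i_1\circ k$. Let $b$ generate $M$ over $j[V]$. Then $k$ is the ultrapower by the $M_D$-ultrafilter derived from $k$ and $b$. This ultrafilter is also derived from $i_0$ and $i_1(b)$, so it belongs to $M_D$.
\end{proof}

\section{Coherent product forcings}\label{Sec:Forcing}

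Fix a discrete product $\dd=\prod_{\alpha\in I}\qo_\alpha$. Write $\nu^*=\min(I\setminus(\nu+1))$, with $\nu^*=\infty$ if this set is empty. Let $S$ be the set of inaccessible limit points of $I$. For $\alpha\in I$, let $R_\alpha$ be the set of regular cardinals in $[\alpha,\max(\alpha,|\qo_\alpha|)]$, and put $R=\bigcup_{\alpha\in I}R_\alpha$. The sets $R_\alpha$ are disjoint from each other and from $S$.

Let $\mu\in S$. A \emph{filtration} of $\ell<\mu^+$ is a continuous $\subseteq$-increasing sequence $\la a_\nu:\nu<\mu\ra$ with union $\ell$ and $|a_\nu|\leq|\nu|$. Any two filtrations agree on a club. For a binary sequence $x$ and $a\subseteq\dom(x)$, let $x/a$ be the composition of $x$ with the increasing enumeration of $a$.

\begin{definition}\label{Def:Forcing}
The \emph{coherent product} $\po$ associated with $\dd$ consists of the functions $p$ on $I\cup S$ such that:
\begin{enumerate}
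\item For $\alpha\in I$, $p(\alpha)=\bigl(p^{\qo}(\alpha),\la p^\delta:\delta\in R_\alpha\ra\bigr)$, where $p^{\qo}(\alpha)\in\qo_\alpha$ and $p^\delta\in2^{<\delta}$.
\item For $\mu\in S$, $p(\mu)=p^\mu\in2^{<\mu^+}$.
\item $p$ is \emph{coherent} at every $\mu\in S$: if $\la a_\nu:\nu<\mu\ra$ is a filtration of $\dom(p^\mu)$, there is a club $E\subseteq\mu$ such that $p^\nu=p^\mu/a_\nu$ for all $\nu\in E\cap S$.
\end{enumerate}
The order is coordinatewise, with binary sequences ordered by end-extension. Thus $\po\cong\dd\times\co$, where $\co$ consists of the \emph{binary parts} $\la p^\delta:\delta\in R\cup S\ra$.
\end{definition}

Let $p_{\leq\nu}$ and $p_{>\nu}$ be the restrictions of $p$ to the members of $I\cup S$ which are $\leq\nu$ and $>\nu$, respectively. Coherence at $\mu$ is unaffected by changes bounded below $\mu$, so $\po\cong\po_{\leq\nu}\times\po_{>\nu}$. Clearly $|\po_{\leq\nu}|<\nu^*$.

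A coordinatewise union of an increasing sequence of fewer than $\mu$ conditions is coherent at $\mu$: fix a filtration of the union at $\mu$, restrict it to each term, and intersect the clubs. As $S\cap(\nu,\nu^*]=\emptyset$, it follows that $\po_{>\nu}$ is $\nu^*$-closed.

Say that $q$ \emph{reduces} a dense open $D\subseteq\po$ \emph{to} $\nu$ if $\{r\in\po_{\leq\nu}:r{}^\frown q_{>\nu}\in D\}$ is dense in $\po_{\leq\nu}$. This property passes to extensions of $q$. By the size and closure bounds, any condition can be extended above $\nu$ so as to reduce fewer than $\nu^*$ given dense open sets to $\nu$.

\begin{lemma}\label{Lem:Extend}
If $p\in\po$, $\mu\in S$ and $p^\mu\subseteq x\in2^{<\mu^+}$, then some $q\geq p$ has $q^\mu=x$.
\end{lemma}

\begin{proof}
Fix a filtration $\la a_\nu\ra$ of $\dom(x)$, and a club $E$ witnessing the coherence of $p$ for $\la a_\nu\cap\dom(p^\mu)\ra$. Let $E'$ be the set of limit points of $E$ below $\mu$. Put $q^\mu=x$ and $q^\nu=x/a_\nu$ for $\nu\in E'\cap S$, and change nothing else. Coherence at $\mu$ is witnessed by $E'$, and coherence at $\nu\in E'\cap S$ by $E'\cap\nu$. At every other $\nu\in S$ we have $q^\nu=p^\nu$, and the changes below $\nu$ are bounded.
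\end{proof}

\begin{lemma}[Fusion]\label{Lem:Fusion}
Let $\mu\in S$. For each limit point $\nu<\mu$ of $I$, let $\mathcal D_\nu$ be a family of fewer than $\nu^*$ dense open sets. Then densely many $q$ reduce every member of $\mathcal D_\nu$ to $\nu$, for all such $\nu$.
\end{lemma}

\begin{proof}
Given $p_0$, we build an increasing sequence $\la p_\xi:\xi\leq\mu\ra$. If $\xi$ is a limit point of $I$, extend $p_\xi$ above $\xi$ to a condition $p_{\xi+1}$ which reduces the members of $\mathcal D_\xi$ to $\xi$. Otherwise let $p_{\xi+1}=p_\xi$.

At a limit stage $\xi$, take unions at the coordinates in $S$. At $\alpha\in I$, take the eventual value if there is one, and an upper bound otherwise. This is possible because coordinate $\alpha$ does not change after stage $\sup(I\cap\alpha)+1<\alpha$.

We check that $p_\xi$ is coherent at $\nu\in S$. If $\nu<\xi$, then $p_\xi$ agrees with $p_\nu$ on $S\cap(\nu+1)$. If $\nu>\xi$, we took a union of fewer than $\nu$ conditions. Suppose that $\nu=\xi$. Let $\ell_\zeta=\dom(p_\zeta^\nu)$, and let $\la a_\eta:\eta<\nu\ra$ be a filtration of $\sup_{\zeta<\nu}\ell_\zeta$. By a diagonal intersection, there is a club in $\nu$ whose members $\eta\in S$ satisfy $a_\eta\subseteq\sup_{\zeta<\eta}\ell_\zeta$ and $p_\zeta^\eta=p_\zeta^\nu/(a_\eta\cap\ell_\zeta)$ for all $\zeta<\eta$. For these $\eta$,
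$$p_\nu^\eta=p_\eta^\eta=\bigcup_{\zeta<\eta}p_\zeta^\nu/(a_\eta\cap\ell_\zeta)=p_\nu^\nu/a_\eta.$$
So the construction can be carried out, and $q=p_\mu$ is as required.
\end{proof}

\begin{lemma}\label{Lem:Cof}
Assume $\GCH$, and that no interval $(\alpha,|\qo_\alpha|]$ contains an inaccessible. Then $\co$ preserves cofinalities.
\end{lemma}

\begin{proof}
Let $\rho$ be regular and let $\dot f$ name a function from $\rho$ to the ordinals. It suffices to cover its range by a ground model set of size $\rho$. If $\rho\notin S$, the binary coordinates $\leq\rho$ form a poset of size at most $\rho$, and the others form a $\rho^+$-closed poset, which gives the cover. If $\rho\in S$, use Lemma \ref{Lem:Fusion}, whose proof applies equally to $\co$, to reduce the set of conditions deciding $\dot f(\xi)$ to the $\xi$-th limit point of $I$. This leaves fewer than $\rho$ possibilities for each value.
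\end{proof}

Fix a $V$-generic $G\subseteq\po$.

\begin{definition}
An elementary embedding $j\colon V\to M$ is \emph{good} if $j[G]$ generates an $M$-generic filter on $j(\po)$.
\end{definition}

A good $j$ lifts to $j^*\colon V[G]\to M[H]$, where $H$ is the generated filter. If $j$ is an ultrapower embedding of $V$, then $j^*$ is an ultrapower embedding of $V[G]$, with the same seed. We use the same terminology over $M$, with $H$ in place of $G$. Thus $h\colon M\to N$ is good if and only if $h\circ j$ is good.

\begin{lemma}\label{Lem:Lift}
Let $j\colon V\to M$ be an ultrapower embedding, by an ultrafilter or an extender.
\begin{enumerate}
\item If $\crit(j)=\mu\in S$, then $j(\po)_{\leq\mu}=\po_{\leq\mu}$ and $j(p)_{\leq\mu}=p_{\leq\mu}$ for all $p\in\po$.
\item If $j$ is given by an ultrafilter on $\delta$, and $\{j(p_{\leq\delta}):p\in G\}$ generates an $M$-generic filter on $j(\po_{\leq\delta})$, then $j$ is good.
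\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $H(\mu^+)\subseteq M$ and $\mu\in j(S)$, so the posets are equal. The coordinates below $\mu$ are fixed by $j$. The $\mu$-th term of the image of a filtration of $\dom(p^\mu)$ is $j[\dom(p^\mu)]$, and $\mu$ lies in the image of every club in $\mu$. So coherence gives $j(p)^\mu=j(p^\mu)/j[\dom(p^\mu)]=p^\mu$.

(2) A dense open $D\in M$ has the form $j(d)(a)$, where $d$ is a $\delta$-sequence of dense open sets. Some $q\in G$ reduces all of them to $\delta$. Then $j(q)$ reduces $D$ to $j(\delta)$, so $j(p_{\leq\delta}){}^\frown j(q_{>\delta})\in D$ for some $p\in G$. The image of a common extension of $p$ and $q$ in $G$ lies in $D$.
\end{proof}

The next lemma is the reason for the coherence requirement.

\begin{lemma}\label{Lem:Trace}
Let $j\colon V\to M$ be a good ultrapower embedding, and let $\mu\in j(S)$. Every $A\subseteq\mu$ in $M$ has the form $j(F)_\eta\cap\mu$, where $\eta<\mu$ and $F\in V$ is a set of pairs of ordinals.
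\end{lemma}

\begin{proof}
Let $X=\{j(f)(\eta):f\in V,\ \eta<\mu\}\prec M$. It suffices to find a set of ordinals $\tilde A\in X$ with $\tilde A\cap\mu=A$. By Lemma \ref{Lem:Extend} in $M$ and goodness, there are $p\in G$ and $\ell$ such that $\xi\mapsto j(p)^\mu(\ell+\xi)$, for $\xi<\mu$, is the characteristic function of $A$.

Let $\mu'$ be the least ordinal in $X\setminus\mu$. If $\mu'=\mu$, then $\dom(j(p)^\mu)$ belongs to $X$ and has size $\mu$ in $M$. Hence $\ell\in X$, and so $A\in X$.

Suppose that $\mu'>\mu$. As $X\cap\mu'=\mu$, the ordinal $\mu'$ is regular in $M$. It is a limit point of $j(I)$, since $\sup(j(I)\cap\mu')$ belongs to $X$ and is at least $\mu$. Thus $\mu'\in j(S)$. Let $x=j(p)^{\mu'}$, and choose in $X$ a filtration $\la a_\nu:\nu<\mu'\ra$ of $\dom(x)$ and a club $E$ witnessing coherence. Then $\mu\in E$ and $a_\mu=X\cap\dom(x)$, so $j(p)^\mu=x/(X\cap\dom(x))$. Let $\ell'$ be the $\ell$-th ordinal of $X$. For $\xi<\mu$, the $(\ell+\xi)$-th ordinal of $X$ is $\ell'+\xi$. Hence $\tilde A=\{\xi:x(\ell'+\xi)=1\}$ works.
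\end{proof}

\section{Preserving UA}\label{Sec:Preserve}

For UA alone, less spacing is needed. Call $\dd$ \emph{weakly spaced} if:
\begin{itemize}
\item for $\alpha\in I$, no measurable cardinal lies in $[\alpha,\max(\alpha,\rank(\qo_\alpha))]$;
\item for $\alpha\in I$, no cardinal below $\alpha$ is ${<}\alpha$-supercompact;
\item no $\mu\in S$ is $\mu^+$-supercompact.
\end{itemize}
(Here and in the definition of suitable spacing, the interval is always understood to contain $\alpha$.) If no cardinal $\mu$ is $\mu^+$-supercompact, only the first requirement remains. In particular, strong extenders may overlap the members of $I$.

\begin{theorem}\label{Thm:UA}
Assume $\UA+\GCH$ and $V=V_0[c]$, where $c$ is a Cohen real over $V_0$. If $\dd$ is weakly spaced and $G\subseteq\po$ is generic over $V$, then $V[G]\vDash\UA$.
\end{theorem}

We keep these hypotheses throughout the section.

\begin{lemma}\label{Lem:Restrict}
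Every ultrapower embedding $j^*$ of $V[G]$ is the lift of a good ultrapower embedding of $V$.
\end{lemma}

\begin{proof}
Hamkins \cite{Ham} proved that in an extension by a Cohen real followed by $\sigma$-closed forcing, an ultrapower embedding restricts to an embedding of the ground model which is amenable to it, with target contained in it. Apply this to $V_0\subseteq V[G]$, and then adjoin $c$. We find that $j=j^*\uhr V\colon V\to M$ is amenable to $V$, and that $M\subseteq V$. The target of $j^*$ is $M[H]$, where $H=j^*(G)$ is $M$-generic and contains $j[G]$. We show that $j[G]$ generates $H$.

\begin{claim}\label{Claim:Binary}
For every $q\in H$ there is $p\in G$ with $j(p)^\delta\supseteq q^\delta$ for all $\delta\in j(R\cup S)$.
\end{claim}

\begin{proof}
Let $D$ be the set of $p\in\po$ such that either the conclusion holds, or $j(p)^\delta$ and $q^\delta$ are incomparable for some $\delta$. By amenability, $D\in V$. If $p\notin D$, then some $j(p)^\delta$ is a proper initial segment of $q^\delta$. Let $\varepsilon$ be the next bit of $q^\delta$, and append $1-\varepsilon$ to every binary coordinate of $p$. This preserves coherence and yields a member of $D$. So $D$ is dense. For $p\in G\cap D$ the second alternative is impossible, as $j(p),q\in H$.
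\end{proof}

By the genericity of $H$ and Claim \ref{Claim:Binary}, every $\ell\in M\cap\prod_{\delta\in j(R)}\delta$ is pointwise below $j(f)$ for some $f\in V\cap\prod_{\delta\in R}\delta$.

\begin{claim}\label{Claim:Slalom}
For every $q\in j(\po)$ there is $\Sigma\in V$ such that $\Sigma(\alpha)\in[\qo_\alpha]^{<\alpha}$ for $\alpha\in I$, and $q^{\qo}(\beta)\in j(\Sigma)(\beta)$ for $\beta\in j(I)$.
\end{claim}

\begin{proof}
For $\alpha\in I$ and $Y\subseteq\qo_\alpha$ with $|Y|\geq\alpha$, fix an increasing sequence $\la Y(\xi):\xi<\cf|Y|\ra$ of sets of smaller cardinality with union $Y$. We use the same notation for the image of this assignment under $j$. We define families $\mathcal Y_n(\alpha)$ of fewer than $\alpha$ subsets of $\qo_\alpha$, such that $q^{\qo}(\beta)\in\bigcup j(\mathcal Y_n)(\beta)$ for all $\beta$. Start with $\mathcal Y_0(\alpha)=\{\qo_\alpha\}$.

Given $\mathcal Y_n$, work in $M$, and choose for each $\beta$ a set $Y\in j(\mathcal Y_n)(\beta)$ of least cardinality containing $q^{\qo}(\beta)$. If $\delta=\cf|Y|\geq\beta$, choose $\ell(\delta)$ with $q^{\qo}(\beta)\in Y(\ell(\delta))$. Let $\ell$ be $0$ elsewhere on $j(R)$, and find $f\in V$ with $j(f)$ pointwise above $\ell$. Obtain $\mathcal Y_{n+1}(\alpha)$ by treating each $Y\in\mathcal Y_n(\alpha)$ as follows:
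\begin{itemize}
\item if $|Y|<\alpha$, keep it;
\item if $\cf|Y|<\alpha\leq|Y|$, replace it by all the sets $Y(\xi)$;
\item if $\delta=\cf|Y|\geq\alpha$, replace it by $Y(f(\delta))$.
\end{itemize}
For each $\beta$, the least cardinality considered above strictly decreases with $n$ until it is below $\beta$. So we may let $\Sigma(\alpha)$ be the union of the members of $\bigcup_n\mathcal Y_n(\alpha)$ of size less than $\alpha$.
\end{proof}

Let $q\in H$, and let $\Sigma$ be as in Claim \ref{Claim:Slalom}. By the $\alpha$-closure of $\qo_\alpha$ and genericity, there is $p\in G$ such that, for all $\alpha\in I$ and $y\in\Sigma(\alpha)$, $p^{\qo}(\alpha)$ either extends $y$ or is incompatible with it. Since $j(p)$ and $q$ are compatible, $j(p)^{\qo}(\beta)\geq q^{\qo}(\beta)$ for all $\beta$. Together with Claim \ref{Claim:Binary}, this shows that $j[G]$ generates $H$.

Finally, let the ordinal $a$ be a seed for $j^*$, and let $x=j^*(f)(a)\in M$. Some $p\in G$ satisfies $j(p)\Vdash j(\dot f)(\check a)=\check x$. Then $x=j(g)(a)$, where $g(\xi)$ is the ground model value which $p$ forces on $\dot f(\xi)$, if there is one. So $j$ is the ultrapower by the ultrafilter derived from $a$, which belongs to $V$ by amenability.
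\end{proof}

\begin{lemma}\label{Lem:Pushout}
Let $j_e\colon V\to M_e$ $(e=0,1)$ be good ultrapower embeddings, with pushout $k_e\colon M_e\to N$. Then $i=k_0\circ j_0=k_1\circ j_1$ is good.
\end{lemma}

\begin{proof}
For each $e$, write $k_e=i_e\circ h_e$, where $h_e\colon M_e\to P_e$ and $i_e\colon P_e\to N$ are internal ultrapower embeddings and $u_e=h_e\circ j_e$ is good. By Theorem \ref{Thm:Facts}(3), we may do this so that
\begin{equation}\label{Eq:Max}
\text{in $P_e$, no nontrivial factor of $i_e$ is good.}
\end{equation}
Suppose that $i$ is not good. Then neither $i_e$ is the identity. Let $\mu_e=\crit(i_e)$ and $z_e=i_e(\mu_e)$.

\begin{claim}
$\mu_e\in u_e(S)$ for $e=0,1$.
\end{claim}

\begin{proof}
Work in $P_e$, suppress $u_e$ from the notation, and let $\mu=\mu_e$. Suppose that $\mu\notin S$. Since $\mu$ is measurable, $I\cap\mu$ is bounded in $\mu$, and weak spacing gives $\po_{\leq\mu}\in V_\mu$. If $I\subseteq\mu$, then $i_e$ fixes $\po$ and all its members. Then $i_e$ is good, contrary to \eqref{Eq:Max}.

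Otherwise $\mu^*$ is inaccessible, and no smaller cardinal is ${<}\mu^*$-supercompact. So there is a singular cardinal $\delta\in(\mu,\mu^*)$ such that no cardinal $\leq\delta$ is $\delta^+$-supercompact. Lemma \ref{Lem:Factor} gives a factor $j_D$ of $i_e$, with $D$ on $\delta$ and $\crit(j_D)=\mu$. As $\po_{\leq\delta}=\po_{\leq\mu}\in V_\mu$, this factor is good by Lemma \ref{Lem:Lift}(2), again contrary to \eqref{Eq:Max}.
\end{proof}

By weak spacing, Lemma \ref{Lem:Factor} applies in $P_e$ with $\delta=\mu_e$. Let $D_e\in P_e$ be the resulting ultrafilter on $\mu_e$, and let $b_e=[\mathrm{id}]_{D_e}<z_e$. Then
\begin{equation}\label{Eq:Seed}
z_e=\{i_e(g)(b_e):g\colon\mu_e\to\mu_e,\ g\in P_e\}.
\end{equation}
By symmetry, assume that $\mu_0\leq\mu_1$.

\begin{claim}\label{Claim:NoOverlap}
$z_0\leq\mu_1$.
\end{claim}

\begin{proof}
Suppose that $\mu_1<z_0$, and let $t=\min(z_0,z_1)>\mu_1$. For $b<t$, let
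$$Y_b=\{A\in\mathcal P(\mu_1)^{P_1}:b\in i_1(A)\}\in P_1.$$
We first show that $Y_b\in P_0$.

Let $B\subseteq\mu_0\times\mu_0$ be in $P_0$. By Lemma \ref{Lem:Trace} for $u_0$ and G\"odel pairing, $B=u_0(f)(\eta)\cap(\mu_0\times\mu_0)$ for some $\eta<\mu_0$ and some $f\in V$ whose values are sets of pairs of ordinals. Put $\tilde B=i(f)(\eta)$. Since $\eta$ is below both critical points,
\begin{equation}\label{Eq:Tilde}
\tilde B\in\ran(i_1)\qquad\text{and}\qquad i_0(B)=\tilde B\cap(z_0\times z_0).
\end{equation}
For $\xi<\mu_1$ we have $\tilde B_\xi\in\ran(i_1)$, so $i_1(\tilde B_\xi\cap\mu_1)=\tilde B_\xi\cap z_1$. Hence
$$i_1\bigl(i_0(B)_\xi\cap\mu_1\bigr)\cap t=i_0(B)_\xi\cap t.$$
Moreover, every $A\subseteq\mu_1$ in $P_1$ has the form $i_0(B)_\xi\cap\mu_1$. Indeed, Lemma \ref{Lem:Trace} for $u_1$ gives $F\in V$ and $\xi<\mu_1$ with $A=u_1(F)_\xi\cap\mu_1=i(F)_\xi\cap\mu_1$, and we may take $B=u_0(F)\cap(\mu_0\times\mu_0)$. Therefore
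$$Y_b=\{i_0(B)_\xi\cap\mu_1:B\in\mathcal P(\mu_0\times\mu_0)^{P_0},\ \xi<\mu_1,\ b\in i_0(B)_\xi\}\in P_0.$$

Thus $Y_b\in M_0\cap M_1$. It is an $N$-ultrafilter, as $\mathcal P(\mu_1)^N=\mathcal P(\mu_1)^{P_1}$, and $\Ult(N,Y_b)$ is wellfounded, as $N\subseteq P_1$. Since $N$ is a definable class of both $M_0$ and $M_1$, this ultrapower embedding is amenable to both. Theorem \ref{Thm:Facts}(2) gives $Y_b\in N$.

Now let $b=b_1$ if $z_1\leq z_0$, and $b=b_0$ otherwise. Let $Z=\{i_1(g)(b):g\in P_1\}\prec N$. The transitive collapse of $Z$ is $\Ult(P_1,Y_b)$. We claim that $t\subseteq Z$. In the first case this is \eqref{Eq:Seed}. In the second case, each $\zeta<z_0$ is $i_0(g)(b)$ for some $g\colon\mu_0\to\mu_0$ in $P_0$. If $B$ is the graph of $g$, then \eqref{Eq:Tilde} gives $\zeta=\min(\tilde B_b)\in Z$.

Since $t$ is inaccessible in $N$, it follows that $V_{\mu_1+2}^N\subseteq Z$. Hence $Y_b\in\Ult(P_1,Y_b)$. But $Y_b$ is nonprincipal, because $\mu_1\in Z\setminus\ran(i_1)$, and a nonprincipal ultrafilter never belongs to its own ultrapower.
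\end{proof}

By Claim \ref{Claim:NoOverlap} and Lemma \ref{Lem:Lift}(1), applied to $i_1$ in $P_1$,
$$i(\po)_{\leq z_0}=u_1(\po)_{\leq z_0}\qquad\text{and}\qquad i(p)_{\leq z_0}=u_1(p)_{\leq z_0}\quad(p\in\po).$$
Since $u_1$ is good, the conditions $i(p)_{\leq z_0}$ with $p\in G$ generate a filter which is generic over $P_1$, and hence over $N$. By Lemma \ref{Lem:Factor}, $\Ult(P_0,D_0)$ has the same subsets of this poset as $N$, the poset equals $j_{D_0}(u_0(\po)_{\leq\mu_0})$, and $i(p)_{\leq z_0}=j_{D_0}(u_0(p)_{\leq\mu_0})$. Lemma \ref{Lem:Lift}(2), applied over $P_0$, now shows that $j_{D_0}$ is good. This contradicts \eqref{Eq:Max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:UA}]
By Lemma \ref{Lem:Restrict}, any two ultrapower embeddings of $V[G]$ are lifts $j_e^*\colon V[G]\to M_e[H_e]$ of good ultrapower embeddings $j_e$. Let $k_e$, $N$ and $i$ be as in Lemma \ref{Lem:Pushout}, and let $K$ be the $N$-generic filter generated by $i[G]$. Each $k_e[H_e]$ generates $K$, so $k_e$ lifts to an internal ultrapower embedding $k_e^*\colon M_e[H_e]\to N[K]$. Both maps $k_e^*\circ j_e^*$ extend $i$ and send $G$ to $K$, so they are equal.
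\end{proof}

\section{The least strong cardinal}\label{Sec:Strong}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
We first check that $\dd$ is weakly spaced. Only the last requirement needs an argument. If $\mu\in S$ were $\mu^+$-supercompact, then by $\GCH$ it would be Woodin. So some cardinal below $\mu$ would be ${<}\mu$-strong, contradicting suitable spacing at a large enough $\alpha\in I\cap\mu$. Hence $V[G]\vDash\UA$ by Theorem \ref{Thm:UA}.

Let $\kappa$ be strong. Suitable spacing gives $I\subseteq\kappa$. If $I$ is bounded in $\kappa$, then $\po\in V_\kappa$ and $\kappa$ remains strong. So assume that $\kappa\in S$. For $\nu<\kappa$, let $g(\nu)$ be the least $\eta$ such that $\nu$ is not $\eta$-strong. Then $g(\nu)<\nu^*$.

Let $\lambda=\beth_\lambda>\kappa$, and let $j\colon V\to M$ be the ultrapower by a $(\kappa,\lambda)$-extender with $V_\lambda\subseteq M$ and $j(\kappa)>\lambda$. In $M$, $\kappa$ is $\eta$-strong for all $\eta<\lambda$, so $j(g)(\kappa)\geq\lambda$. We show that $j$ is good.

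A dense open $D\in M$ has the form $j(d)(\kappa,a)$, where $a<\lambda$ and the values of $d$ are dense open. By Lemma \ref{Lem:Fusion}, some $q\in G$ reduces $d(\nu,\xi)$ to $\nu$ whenever $\nu<\kappa$ is a limit point of $I$ and $\xi<g(\nu)$. Then $j(q)$ reduces $D$ to $\kappa$. By Lemma \ref{Lem:Lift}(1), $j(\po)_{\leq\kappa}=\po$. So there is $p\geq q$ in $G$ with $p{}^\frown j(q)_{>\kappa}\in D$. As $j(p)_{\leq\kappa}=p$, we get $j(p)\in D$.

Thus $j$ lifts in $V[G]$ to $j^*\colon V[G]\to M[H]$, and $H_{\leq\kappa}=G$. Hence $V[G]_\lambda=V_\lambda[G]\subseteq M[H]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
First add a Cohen real; $\kappa$ is still the least strong cardinal. No $\nu<\kappa$ is ${<}\kappa$-strong, since it would then be strong. So the function $g$ above maps $\kappa$ to $\kappa$. Let $I$ be the set of inaccessible closure points of $g$ below $\kappa$ which are not limits of such points. It is discrete and unbounded in $\kappa$, and none of its members is Mahlo. Take every $\qo_\alpha$ to be trivial. Then $\dd$ is suitably spaced, and $\po\cong\co$ has size $\kappa^+$. By Lemma \ref{Lem:Cof} and Theorem \ref{Thm:Main}, it preserves cofinalities, UA and the strongness of $\kappa$.

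Let $X\in V[G]_\kappa$. It is coded by a subset of some $\nu<\kappa$, and reducing $\nu$ dense sets to $\nu$ shows that $X\in V[G_{\leq\nu}]$. Let $\alpha=\nu^*$. Splitting off the binary coordinate $\alpha$, write $V[G]=V[G'][x]$, where $X\in V[G']$ and $x$ is generic over $V[G']$ for the weakly homogeneous poset $\Add(\alpha,1)^V$. Then $\HOD_X^{V[G]}\subseteq V[G']$, while $x\in V[G]_\kappa\setminus V[G']$.
\end{proof}

\section{Beyond the least strong cardinal}\label{Sec:Beyond}

In this section we assume UA, but not $\GCH$. We show that a strong embedding is locally determined by an ordinal definable invariant.

\begin{definition}
A cardinal $\lambda=\beth_\lambda$ is \emph{layered} if there is an ordinal definable prewellorder $\preceq$ of $V_{\lambda+2}$ such that $|\{x:x\preceq y\}|\leq2^\lambda$ for every $y$.
\end{definition}

\begin{lemma}\label{Lem:Layered}
A cardinal $\lambda=\beth_\lambda$ is layered in each of the following cases:
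\begin{enumerate}
\item $\lambda$ is $(\lambda+2)$-strong;
\item $2^{2^\lambda}=(2^\lambda)^+$, and $V=\HOD_X$ for some $X\in V_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By an argument of Solovay, each $y\in V_{\lambda+2}$ belongs to $M_U$ for some nonprincipal $\lambda$-complete $U$ on $\lambda$. Namely, if $j$ is a $(\lambda+2)$-strong embedding, the hull of $\ran(j)\cup\{\lambda,y\}$ contains $V_{\lambda+1}$, so its collapse fixes $y$. Rank $y$ by the Ketonen least such $U$. Only $\lambda$ ultrafilters on $\lambda$ concentrate on bounded sets, so $U$ has at most $2^\lambda$ Ketonen predecessors. Also $|V_{\lambda+2}\cap M_U|\leq|j_U(V_\lambda)|\leq2^\lambda$ for every nonprincipal $\lambda$-complete $U$ on $\lambda$. So this ranking works.

(2) For each $X\in V_\lambda$ with $V=\HOD_X$, let $e_X\colon V_{\lambda+2}\to(2^\lambda)^+$ be the least bijection in the canonical wellorder of $\HOD_X$. Rank $y$ by $\min_Xe_X(y)$.
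\end{proof}

For an inaccessible $\kappa$, call $F\subseteq\kappa\times\kappa$ a \emph{listing} if $\la F_\xi:\xi<\kappa\ra$ enumerates the bounded subsets of $\kappa$ without repetition, in order of their suprema. For every strong limit $\theta<\kappa$, the first $\theta$ sections are then exactly the bounded subsets of $\theta$.

\begin{theorem}\label{Thm:Local}
Let $\kappa<\lambda$, where $\lambda$ is layered and $\kappa$ is $(\lambda+\omega)$-strong. If $F\subseteq\kappa\times\kappa$ is a listing, then $V_\lambda\subseteq\HOD_F$.
\end{theorem}

\begin{proof}
Let $\preceq$ witness that $\lambda$ is layered, and let $T=V_{\lambda+1}$. We code a family $\la x_u:u\in Y\ra$ of members of $T$, where $Y\in V_\lambda$, by $\{(u,v):v\in x_u\}\in T$. In particular, subsets of $T\times T$ are coded by members of $V_{\lambda+2}$.

Consider the extender ultrapowers $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $V_{\lambda+\omega}\subseteq M$. For such $j$ and $a\in T$, let
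$$Z^j_a=\{j(f)(\preceq,a):f\colon V_\kappa\times V_\kappa\to V\}\prec M,\qquad
\mathcal N(j)=V_{\lambda+2}\cap\bigcup_{a\in T}Z^j_a.$$
If $y\in Z^j_a\cap V_{\lambda+2}$, then $Z^j_a$ contains a surjection from $T$ onto $\{x:x\preceq y\}$. Hence $\mathcal N(j)$ is an initial segment of $\preceq$, and so it is ordinal definable.

\begin{claim}\label{Claim:Determined}
If $\mathcal N(j_0)=\mathcal N(j_1)$ and $\theta<\lambda$ is a gap, then $j_0(F)$ and $j_1(F)$ agree on $\theta\times\theta$.
\end{claim}

\begin{proof}
Write $Z^e_a$ for $Z^{j_e}_a$, and fix $\xi,\zeta<\theta$. For $f\colon V_\kappa\times V_\kappa\to V_\kappa$ and $e<2$, let
$$f^e=\{(a,y)\in T\times T:j_e(f)(\preceq,a)=y\}.$$
Its code belongs to $\mathcal N(j_e)=\mathcal N(j_{1-e})$, so $f^e\in Z^{1-e}_{c(f,e)}$ for some $c(f,e)\in T$. Let $a\in T$ code $\kappa,\theta,\xi,\zeta$ and the whole family of the $c(f,e)$.

Every such $f$ belongs to both $Z^0_a$ and $Z^1_a$, since $f=j_e(f)\cap V_\kappa$. So both hulls contain $c(f,e)$, and therefore $f^e\in Z_a^{1-e}$. Each member of $Z^e_a\cap T$ has the form $f^e(a)$. It follows that
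$$Z^0_a\cap T=Z^1_a\cap T.$$

Let $\pi_e\colon Z^e_a\to\bar M_e$ be the transitive collapse. Then $\bar j_e=\pi_e\circ j_e$ is the ultrapower embedding derived from $j_e$ and $(\preceq,a)$. Since $T$ is transitive, $\pi_0$ and $\pi_1$ agree on $Z^0_a\cap T$; denote their common value at $x$ by $\bar x$. In particular, $\bar\theta$ is a gap in both $\bar M_0$ and $\bar M_1$, and these models have the same $H(\bar\theta)$.

Let $(i_0,i_1)$ be a comparison of $(\bar j_0,\bar j_1)$. By Lemma \ref{Lem:Agree}, $i_0$ and $i_1$ agree at $(\bar\xi,\bar\zeta)$. Also $i_0(\bar j_0(F))=i_1(\bar j_1(F))$. Hence $(\bar\xi,\bar\zeta)\in\bar j_0(F)$ if and only if $(\bar\xi,\bar\zeta)\in\bar j_1(F)$. Undoing the collapses proves the claim.
\end{proof}

Fix one embedding $j$ as above. For a gap $\theta<\lambda$, Claim \ref{Claim:Determined} shows that $j(F)\cap(\theta\times\theta)$ is definable from $F$, $\theta$, $\preceq$ and $\mathcal N(j)$, by quantifying over extenders. Its sections are all the bounded subsets of $\theta$, so these belong to $\HOD_F$.

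Suppose now that $\beta<\lambda$ is least such that $\mathcal P(\beta)\not\subseteq\HOD_F$. Then $\beta\geq\kappa$, and $\theta=\beth_\omega(|\beta|)<\lambda$ is not a gap. So there are consecutive Fr\'echet cardinals $\gamma<\gamma'$ in $(\beta,\theta)$. This interval contains no inaccessible, so Theorem \ref{Thm:Facts}(4) yields a $\gamma$-supercompact cardinal $\sigma\leq\beta$. Choose an ultrafilter $W$ on an ordinal with $j_W(\sigma)>\beta$ and $\mathcal P(\beta)\subseteq M_W$. By the minimality of $\beta$, $\HOD_F$ contains a listing $F'\subseteq\sigma\times\sigma$. Every subset of $\beta$ is a section of $j_W(F')$, and $W$ is ordinal definable. This contradicts the choice of $\beta$.

Since every member of $V_\lambda$ is coded by a bounded subset of $\lambda$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Optimal}]
(1) If $\kappa<\delta$ are both strong, apply Lemma \ref{Lem:Layered}(1) and Theorem \ref{Thm:Local} with $\lambda=\delta$. If $\delta$ is Woodin, the ${<}\delta$-strong cardinals are unbounded in $\delta$. Let $\kappa$ be the first of them, fix a listing $F\subseteq\kappa\times\kappa$, and apply the same results to each of the others.

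(2) By Lemma \ref{Lem:Layered}(2), all sufficiently large $\lambda=\beth_\lambda$ are layered. By Theorem \ref{Thm:Local}, $V=\HOD_A$ for any $A\subseteq\kappa$ coding a listing.
\end{proof}

We leave open whether UA and a single strong cardinal $\kappa$ already imply that $V=\HOD_A$ for some $A\subseteq\kappa$. By Theorem \ref{Thm:Local}, it would suffice to show that there is a proper class of layered cardinals.

\begin{thebibliography}{99}

\bibitem{BNK} O. Ben-Neria and E. Kaplan, \emph{A Kunen-like model with a critical failure of the continuum hypothesis}, arXiv:2412.05493.

\bibitem{FH} S.-D. Friedman and P. Holy, \emph{Condensation and large cardinals}, Fund. Math. 215 (2011), 133--166.

\bibitem{FM} S.-D. Friedman and M. Magidor, \emph{The number of normal measures}, J. Symbolic Logic 74 (2009), 1069--1080.

\bibitem{Gol} G. Goldberg, \emph{The Ultrapower Axiom}, De Gruyter, 2022. Thesis version: arXiv:2006.03293.

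\bibitem{GolFr} G. Goldberg, \emph{Fr\'echet cardinals}, arXiv:1810.05035.

\bibitem{GolRF} G. Goldberg, \emph{The Rudin--Frol\'ik order and the Ultrapower Axiom}, arXiv:1810.04288.

\bibitem{Ham} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003), 257--277.

\bibitem{Kan} A. Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{KapNM} E. Kaplan, \emph{The number of normal measures, revisited}, arXiv:2507.20466.

\bibitem{Kap} E. Kaplan, \emph{Preserving the Ultrapower Axiom by forcing over nonoverlapping extender models}, arXiv:2609.06803.

\bibitem{LS} A. L\'evy and R. M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. 5 (1967), 234--248.

\bibitem{Sil} J. H. Silver, \emph{Indecomposable ultrafilters and $0^\#$}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 357--363.

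\end{thebibliography}

\end{document}
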